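# The reach of dissipation-assisted quantum gates: a general criterion and the optimum for atom-cavity systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Dissipation can turn local laser pulses into an entangling gate that works whenever no photon is emitted. We determine when such a gate can succeed with probability close to one. For finite-dimensional open systems whose dark states stay dark, a test on the decoherence-free subspace separates two cases. If the test is passed, there is a gate of duration $T$ with failure probability $O(1/T)$ and with conditional fidelity exactly one for all values of the system parameters. For purely dissipative coupling the order $1/T$ is optimal. If the test fails, the failure probability has a floor that no pulse shape, helper qubit or feed-forward can remove. Atoms in a cavity with spontaneous emission belong to the second case. With helper qubits and feed-forward allowed, we find their floor exactly for the CNOT, PHASE and SWAP gates at every cooperativity.

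## 1. Introduction

Gates between atoms are often mediated by light, and the same light carries information into the environment. Two atoms in an optical cavity are the standard example. Each couples to the cavity with strength $g$, the cavity loses photons at rate $\kappa$, and an excited atom decays at rate $\Gamma$. The quality of the system is measured by the cooperativity $C=g^2/\kappa\Gamma$.

Beige, Cable and Knight [1], building on Ref. [2], showed that this loss can be put to work. Dissipation confines weakly driven atoms to a decoherence-free subspace, inside which local pulses become entangling. Their gates have unit conditional fidelity to first order. The success rate approaches one for slow gates if $\Gamma=0$, and their CNOT gate reaches 79% at $C=200$.

The mechanism has since been extended to general open systems. Zanardi and Campos Venuti [3] proved that the projected evolution holds with error $O(1/T)$. Burgarth *et al.* [4] and Arenz *et al.* [5] showed that the projected controls can be universal, and a gate of this kind has been demonstrated [6]. These works give approximate gates under weak driving. They do not say whether another protocol could be faster, or could succeed where weak driving fails.

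For cavities, Borregaard *et al.* [7] obtained a heralded gate with arbitrarily small conditional error and failure probability about $6/\sqrt C$. Deterministic gates with error of order $1/\sqrt C$ are given in Ref. [8]. Limits are known for particular classes of schemes, such as adiabatic transfer [9] and passive scattering from one emitter [10].

Here we optimise over all local protocols in which an emission counts as a failure. Result 1 gives a necessary and sufficient condition for a success rate approaching one, within a broad class of systems. Result 2 gives the exact optimum for two atoms in a cavity.

Two ideas are borrowed. Removing systematic errors by symmetrisation goes back to van Enk, Cirac and Zoller [11]. Bounding decay through the largest Schmidt coefficient has been used for directly interacting atoms [12, 13].

## 2. No-photon time evolution with local control

This section fixes the model and states the two results. We set $\hbar=1$.

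### 2.1 The model

Two systems $A$ and $B$ couple to an environment and possibly to a mediator $M$. Except in the cavity example, all three are finite-dimensional. While no photon is emitted, the state evolves with [14]

$$H_{\rm cond}=H-\tfrac{\rm i}{2}D,\qquad D\ge0,\quad D\neq 0. \tag{1}$$

The no-photon probability is $N=\|\psi\|^2$, and $\dot N=-\langle\psi|D|\psi\rangle$. Let $\gamma$ be the smallest non-zero eigenvalue of $D$.

As in Ref. [1], the decoherence-free subspace $S$ is the span of the eigenvectors of $H_{\rm cond}$ with real eigenvalues. Such a vector has $\langle\psi|D|\psi\rangle=0$, so it lies in $\ker D$ and is an eigenvector of $H$. The projector $P$ onto $S$ therefore commutes with $H$ and $D$. We write $Q=1-P$. We assume that the mediator is in a fixed state $|0\rangle_M$ throughout $S$, as a leaky cavity is, and regard $S$ as a subspace of $A\otimes B$.

Each of $A$ and $B$ forms a *node* together with a finite lossless register. The register holds a data qubit and any number of helper qubits. Apart from the data, everything starts in a product state. A *protocol* may use:

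- arbitrary piecewise continuous Hamiltonians within each node, added to $H_{\rm cond}$;
- finitely many instantaneous unitaries and measurements within a node, and checks of whether $M$ is in $|0\rangle_M$;
- feed-forward, meaning that later operations may depend on all earlier outcomes.

Each sequence of outcomes defines a *branch* with an unnormalised no-photon state. The protocol succeeds if no photon is emitted and the outcomes are on an agreed list. It is *exact* if every successful branch applies the target gate to the data and leaves the rest in a data-independent state.

We denote the success rate by $P_0$. Let $\varepsilon(T)$ be the infimum of $1-P_0$ over exact protocols of duration at most $T$ for the PHASE gate $|xy\rangle\to(-1)^{xy}|xy\rangle$.

### 2.2 The criterion

We call $S$ **entangling** if it contains a product state $|\alpha\beta\rangle$ with at least one of the following properties:

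**(i)** $P|\alpha'\beta\rangle\notin A\otimes|\beta\rangle$ for some $\alpha'$, or $P|\alpha\beta'\rangle\notin|\alpha\rangle\otimes B$ for some $\beta'$.

**(ii)** $(1-|\alpha\rangle\langle\alpha|)\otimes(1-|\beta\rangle\langle\beta|)\,H|\alpha\beta\rangle\neq0$.

Property (i) says that changing one system and projecting back onto $S$ also changes the other. Property (ii) says that $H$ itself entangles the state.

**Result 1.**

**(a)** *If $S$ is entangling, then $\varepsilon(T)=O(1/T)$. The protocol uses one helper qubit and no feed-forward. It remains exact if $H_{\rm cond}$ is replaced by any other conditional Hamiltonian.*

**(b)** *If $S$ is not entangling and $\ker D=S$, then $\varepsilon(T)$ is bounded below by a positive constant independent of $T$.*

**(c)** *If $H$ vanishes on $\ker D$, then $\varepsilon(T)\ge\min\{1/2,\ \gamma/(64\|H_{\rm cond}\|^2T)\}$.*

The condition $\ker D=S$ means that a state which is dark at one instant stays dark. Under it, $\varepsilon(T)\to0$ if and only if $S$ is entangling. For purely dissipative coupling ($H=0$), $\varepsilon(T)$ is either of order $1/T$ or of order one.

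For two qubits with $H=0$, the spans of $\{|00\rangle,|01\rangle,|10\rangle\}$ and of $\{|00\rangle,|01\rangle-|10\rangle\}$ are entangling. The span of $\{|00\rangle,|11\rangle\}$ is not, although it contains Bell states.

The proofs use the following description of the subspaces without property (i).

**Block lemma.** *Suppose no product state in $S$ has property (i). Then every product state in $S$ lies in a block $\mathcal E\otimes\mathcal F$ such that*

$$S=(\mathcal E\otimes\mathcal F)\oplus S',\qquad S'\subset\mathcal E^\perp\otimes\mathcal F^\perp. \tag{2}$$

*Proof.* Given $|\alpha\beta\rangle\in S$, let $\mathcal E=\{\alpha':|\alpha'\beta\rangle\in S\}$ and $\mathcal F=\{\beta':|\alpha\beta'\rangle\in S\}$. For each non-zero $\alpha'\in\mathcal E$, the assumption at $|\alpha'\beta\rangle$ shows that $P$ preserves $|\alpha'\rangle\otimes B$. It acts there as a projector on $B$.

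By linearity in $\alpha'$, this projector does not depend on $\alpha'$, so it is the projector $\Pi_{\mathcal F}$ onto $\mathcal F$. Thus $P=1\otimes\Pi_{\mathcal F}$ on $\mathcal E\otimes B$, and likewise $P=\Pi_{\mathcal E}\otimes1$ on $A\otimes\mathcal F$. This gives Eq. (2). ∎

By Eq. (2), any other product state in $S$ lies in $\mathcal E\otimes\mathcal F$ or in $S'$. Distinct blocks are therefore orthogonal and finite in number.

### 2.3 Example: Two three-level atoms in a cavity

Each atom has ground states $|0\rangle,|1\rangle$ and an excited state $|2\rangle$. With $\sigma_j=|1\rangle_j\langle2|$ and cavity mode $b$, the model of Ref. [1] without lasers is

$$H={\rm i}g\sum_{j=1}^2(b^\dagger\sigma_j-b\,\sigma_j^\dagger),\qquad D=\kappa\, b^\dagger b+\Gamma\sum_{j=1}^2\sigma_j^\dagger\sigma_j. \tag{3}$$

The cavity starts empty and must be empty again on success.

For $\Gamma=0$, $S$ is spanned by the four ground states and $|12\rangle-|21\rangle$. Since $P|21\rangle=\frac12(|21\rangle-|12\rangle)$, the state $|01\rangle$ has property (i). We will find that $\varepsilon(T)$ is of order $1/T$.

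For $\Gamma>0$, $S=\ker D$ is the span of the ground states and is not entangling. Here the floor can be calculated. Define

$$w=\frac{\sqrt{1+8C}-1}{\sqrt{1+8C}+1},\qquad \eta=w^2,\qquad P^{(d)}=\frac{d\,\eta}{d-1+\eta}. \tag{4}$$

**Result 2.** *For all $g,\kappa,\Gamma>0$, the supremum of $P_0$ over all exact protocols is $P^{(2)}$ for the CNOT and PHASE gates and $P^{(4)}$ for the SWAP gate. For preparing a maximally entangled state of Schmidt rank $d$, it is $P^{(d)}$.*

No restriction is placed on the laser strengths or on the number of excitations.

## 3. Quantum computing using dissipation with unit fidelity

This section proves Result 1(a). We first show that any approximate conditional phase can be made exact, and then construct one from an entangling subspace.

### 3.1 The basic idea

Consider a *run* in which the nodes hold settings $j,l\in\{0,1\}$ and apply pulses that depend on their own setting. The run starts in $|\alpha\beta\rangle|0\rangle_M$ and ends with a check that each system has returned to that state. A successful run multiplies the state by a number $k_{jl}$. These four numbers need not be known.

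Group two runs into a *round*, in which node $B$ uses the settings $z$ and then $\bar z=1-z$. Node $A$ has two options.

- It is *passive* if it uses the setting 1 twice. The amplitude is $k_{1z}k_{1\bar z}=k_{10}k_{11}$, whatever the value of $z$.
- It is *active* if it uses the settings $r$ and then $\bar r$, where $r$ is the value of a helper qubit. This qubit is prepared in $(|0\rangle+|1\rangle)/\sqrt2$ and finally projected onto $(|0\rangle-|1\rangle)/\sqrt2$.

The amplitude of an active round is

$$\tfrac12(k_{0z}k_{1\bar z}-k_{1z}k_{0\bar z})=\tfrac12(-1)^z(k_{00}k_{11}-k_{01}k_{10}). \tag{5}$$

The gate consists of two rounds. Node $B$ takes $z=y$ in the first and $z=0$ in the second. Node $A$ is active in the first if $x=1$, active in the second if $x=0$, and passive otherwise.

Every input meets one active and one passive round, and the active round has $z=xy$. The data are therefore multiplied by $(-1)^{xy}$ times a common factor. The gate is exact, with

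$$P_0=\tfrac14\,|k_{10}k_{11}|^2\,|k_{00}k_{11}-k_{01}k_{10}|^2. \tag{6}$$

Nothing was assumed about $H_{\rm cond}$. Errors in couplings, detunings, decay rates or pulses change only $P_0$, provided they are the same in all four runs and leave the registers alone.

It remains to construct a run of duration $O(\tau)$ with

$$k_{jl}={\rm e}^{{\rm i}\theta}(-1)^{jl}+O(1/\tau). \tag{7}$$

Equation (6) then gives $P_0=1-O(1/\tau)$.

### 3.2 Weak pulses

We need a version of the Zeno estimate [2, 3] that allows $H\ne0$ on $S$. For a Hermitian operator $h$ on one node, put

$$h(s)={\rm e}^{{\rm i}Hs}PhP\,{\rm e}^{-{\rm i}Hs},\qquad f(t)=\sum_\nu{\rm e}^{{\rm i}\nu t}. \tag{8}$$

The sum runs over the distinct differences of eigenvalues of $H$ on $S$, including zero, so $f$ is real.

**Pulse lemma.** *Apply the control $f(t-s)h/\tau$ for a time $\tau$. In the interaction picture of $H$, it acts on states in $S$ as ${\rm e}^{-{\rm i}h(s)}$ up to an error $O(1/\tau)$. The error is uniform in $s$ and in the starting time.*

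*Proof.* Try the state $(1+K(t)/\tau)\,{\rm e}^{-{\rm i}Ht}\xi(t)$, where $\xi\in S$ and ${\rm i}\dot\xi=h(s)\xi/\tau$. It satisfies the conditional Schrödinger equation up to $O(\tau^{-2})$ if $K$ is bounded and, on $S$,

$${\rm i}\dot K+KH-H_{\rm cond}K=\big[f(t-s)h-{\rm e}^{-{\rm i}Ht}h(s){\rm e}^{{\rm i}Ht}\big]P. \tag{9}$$

The right side is a finite sum $\sum_\nu R_\nu{\rm e}^{{\rm i}\nu t}$. Take $K=\sum_\nu K_\nu{\rm e}^{{\rm i}\nu t}$, and let $|e\rangle\in S$ have energy $e$. Equation (9) becomes

$$(e-\nu-H_{\rm cond})K_\nu|e\rangle=R_\nu|e\rangle.$$

Since $H_{\rm cond}$ has no real eigenvalues outside $S$, this is solvable if $R_\nu|e\rangle$ has no component along states $|e'\rangle\in S$ with $e'=e-\nu$. The two terms in the bracket each contribute ${\rm e}^{-{\rm i}\nu s}\langle e'|h|e\rangle$ to such a component, and they cancel.

A uniformly bounded $K$ therefore exists. The no-photon evolution never increases the norm, so the residual accumulates to $O(1/\tau)$. ∎

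Let $U$ be a product of $n$ exponentials ${\rm e}^{-{\rm i}h(s)}$. Then $n$ pulses realise ${\rm e}^{-{\rm i}Hn\tau}U$ up to $O(1/\tau)$. Replacing each $s$ by $s+n\tau$ realises $U{\rm e}^{-{\rm i}Hn\tau}$ instead.

### 3.3 A conditional sign from any entangling subspace

Let $\mathfrak g$ be the real Lie algebra on $S$ generated by all ${\rm i}h_A(s)$ and ${\rm i}h_B(s)$, where $h_A$ acts on $A$ and $h_B$ on $B$. Let $n_A,n_B$ project onto the setting 1 of each node. The available generators are

$${\rm i}h_A(s),\quad {\rm i}h_A(s)n_A,\quad {\rm i}h_B(s),\quad {\rm i}h_B(s)n_B.$$

They generate a Lie algebra $\mathfrak L$. Every element of the connected Lie group of $\mathfrak L$ is a finite product of exponentials of real multiples of these generators [15]. Section 3.2 thus applies to it.

The set $\mathfrak j=\{Y\in\mathfrak g:\ Yn_An_B\in\mathfrak L\}$ is an ideal of $\mathfrak g$, and it contains all commutators $[h_A(s),h_B(s')]$. For a product state $|\alpha\beta\rangle\in S$, define on $S$

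$$X_A=P(1-|\alpha\rangle\langle\alpha|)P,\qquad X_B=P(1-|\beta\rangle\langle\beta|)P,\qquad X=X_A+X_B. \tag{10}$$

Then ${\rm i}X\in\mathfrak g$, $X\ge0$, and the kernel of $X$ is spanned by $|\alpha\beta\rangle$.

**Step 1: the ideal moves the state.** Suppose $|\alpha\beta\rangle$ has property (i), say in its first form. Choose a Hermitian $h_A$ with $Ph_A|\alpha\beta\rangle\notin A\otimes|\beta\rangle$. Then $Y=[X_B,Ph_AP]\in\mathfrak j$ satisfies

$$Y|\alpha\beta\rangle=X_BPh_A|\alpha\beta\rangle\ne0.$$

If no product state has property (i), take one with property (ii). By Eq. (2), $|\alpha\rangle\langle\alpha|$ and $|\beta\rangle\langle\beta|$ commute with $P$. Differentiating $[X_B,X_A(s)]$ at $s=0$ gives $Y=[X_B,{\rm i}[H,X_A]]\in\mathfrak j$, and

$$Y|\alpha\beta\rangle=-{\rm i}X_BX_AH|\alpha\beta\rangle\neq0.$$

In both cases $Y|\alpha\beta\rangle$ lies in the range of $X_B$, so it is orthogonal to $|\alpha\beta\rangle$.

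**Step 2: the ideal contains a pure phase.** Take a Hilbert–Schmidt orthonormal basis $\{Y_n\}$ of $\mathfrak j$ and set

$$Z=\sum_n[Y_n,[Y_n,X]]. \tag{11}$$

Then ${\rm i}Z\in\mathfrak j$, and $Z$ does not depend on the choice of orthonormal basis. Conjugation by ${\rm e}^{{\rm i}Xt}$ fixes $X$ and maps one such basis to another, so $[X,Z]=0$. Hence $|\alpha\beta\rangle$ is an eigenvector of $Z$. Its eigenvalue is

$$\zeta=2\sum_n\big\|X^{1/2}Y_n|\alpha\beta\rangle\big\|^2,$$

which is positive by Step 1. The available unitary $V=\exp(-{\rm i}\pi Zn_An_B/\zeta)$ multiplies $|\alpha\beta\rangle$ by $(-1)^{jl}$.

**Step 3: the free evolution can be neutralised.** We use Hunt's variational argument [16]. Let $W$ range over the connected group of $\mathfrak g$. The orbit of operators $X'=WXW^\dagger$ is compact, because a subalgebra of a unitary Lie algebra is the sum of its centre and a compact semisimple algebra.

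Choose $W$ to maximise ${\rm Tr}(HX')$. Then ${\rm Tr}(Y[X',H])=0$ for all $Y\in\mathfrak g$. The algebra $\mathfrak g$ is invariant under conjugation by ${\rm e}^{{\rm i}Hs}$, so $[X',H]$ itself lies in $\mathfrak g$ and must vanish. The kernel of $X'$ is spanned by $W|\alpha\beta\rangle$, which is therefore an eigenvector of $H$.

**Step 4: the run.** Apply ${\rm e}^{-{\rm i}Ht_1}WV$ and then $W^\dagger{\rm e}^{-{\rm i}Ht_2}$, using Section 3.2. The free evolution acts only on the eigenvector $W|\alpha\beta\rangle$ and contributes a common phase. The number of pulses does not depend on $\tau$, so Eq. (7) holds. This proves Result 1(a). ∎

The pulses depend only on $S$ and on the restriction of $H$ to $S$. Without detectors or checks, they give a deterministic gate with error $O(1/T)$, because the no-photon state is within $O(1/T)$ of the ideal output.

The proof also covers Eq. (3) with $\Gamma=0$. There Eq. (9) involves only the finite-dimensional space with at most two excitations.

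### 3.4 Example: PHASE gate

Section 3.1 applies directly to the fast PHASE pulse of Ref. [1], which drives the 0–2 transition of atom 1. The settings are loaded into the atomic ground states. The states $|10\rangle$ and $|11\rangle$ do not evolve, so the pulse acts as ${\rm diag}(k_{00},k_{01},1,1)$. Since $|k_{00}|,|k_{01}|<1$, this operator distorts superpositions.

After symmetrisation the gate is exact, and Eq. (6) gives $P_0=|k_{00}-k_{01}|^2/4$. At a working point the two amplitudes are real with opposite signs, so $P_0\ge\min\{k_{00}^2,k_{01}^2\}$. Unit fidelity costs one helper qubit and a factor of four in time, but no worst-case success probability.

## 4. Limits on dissipation-assisted gates

This section proves Results 1(b) and 1(c). We count the mediator as part of node $A$, which can only enlarge the set of protocols.

### 4.1 The basic idea

Split the state of a branch into its leading Schmidt term and a remainder:

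$$\psi=\phi+\chi,\qquad \phi=\sqrt\lambda\,|u\rangle|v\rangle,\qquad m=\|\chi\|^2=N-\lambda. \tag{12}$$

Here $\chi$ is orthogonal to $u$ on the first node and to $v$ on the second. Hence $\langle\chi|O|\phi\rangle=0$ for every operator $O$ on a single node.

The weight $\lambda$ is the maximum of $|\langle u'v'|\psi\rangle|^2$ over unit product vectors. It is locally Lipschitz in time, and for almost all times

$$\dot\lambda=2\,{\rm Re}\langle\phi|\dot\psi\rangle,\qquad \dot m=2\,{\rm Re}\langle\chi|\dot\psi\rangle. \tag{13}$$

Local Hamiltonians contribute to neither expression.

A local measurement splits the reduced state of the other node into a sum. Since $\lambda$ is the operator norm of that state, the sum of $\lambda$ over the branches cannot decrease [17]. The sum of $N$ is unchanged, so the sum of $m$ cannot increase.

Apply an exact PHASE gate to the input with both qubits in $(|0\rangle+|1\rangle)/\sqrt2$. Initially $m=0$, and every successful branch ends with $m\ge N/2$. The total emission probability is at most $1-P_0$.

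If $H$ vanishes on $\ker D$, then $\ker D=S$ and $H_{\rm cond}=H_{\rm cond}Q$. Equation (13) gives

$$\dot m\le2\|H_{\rm cond}\|\sqrt N\,\|Q\psi\|,\qquad \gamma\|Q\psi\|^2\le-\dot N. \tag{14}$$

Summing over branches, integrating and using the Cauchy–Schwarz inequality yields

$$P_0/2\le2\|H_{\rm cond}\|\sqrt{T(1-P_0)/\gamma}.$$

This proves Result 1(c). ∎

### 4.2 The floor for non-entangling subspaces

Now let $S=\ker D$ be non-entangling. We show that there are constants $\delta>0$ and $c$ such that

$$\dot m\le c\,\|Q\psi\|^2\qquad\text{whenever}\quad m\le\delta N. \tag{15}$$

Near product states, entanglement then grows no faster than a fixed multiple of the loss.

**The Hamiltonian is local on each block.** Take a block from Eq. (2). Since $H$ preserves $S$ and property (ii) fails, $H|\alpha\beta\rangle$ has no component in $S'$ for any product state in the block. So $H$ preserves $\mathcal E\otimes\mathcal F$.

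For $\beta'\perp\beta$ in $\mathcal F$, the failure of (ii) also shows that $\langle\beta'|H|\beta\rangle$ maps every $\alpha\in\mathcal E$ to a multiple of itself. This operator is therefore proportional to the identity on $\mathcal E$. The operators $|\beta\rangle\langle\beta'|$ span the traceless operators on $\mathcal F$, so $H=h_{\mathcal E}+h_{\mathcal F}$ on the block. Here $h_{\mathcal E}$ and $h_{\mathcal F}$ are local Hermitian terms supported on $\mathcal E$ and $\mathcal F$.

In Eq. (13) we may thus replace $-{\rm i}H_{\rm cond}$ by

$$G=-{\rm i}(H_{\rm cond}-h_{\mathcal E}-h_{\mathcal F}).$$

The operator $G$ commutes with $P$, annihilates the block, and is anti-Hermitian on $S$.

By homogeneity we set $N=1$, and we take $\delta\le1/100$. For each block define

$$p=\|(1-\Pi_{\mathcal E})u\|,\qquad q=\|(1-\Pi_{\mathcal F})v\|,$$

where $\Pi_{\mathcal E}$ includes the projector onto $|0\rangle_M$.

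**Case 1: some block has $p,q<1/2$.** By Eq. (2), $(1-\Pi_{\mathcal E})\otimes\Pi_{\mathcal F}\le Q$. Apply this projector to $\psi$ and contract with $\langle v|$. Using $\langle v|\chi\rangle=0$, we obtain

$$\|Q\psi\|\ge\sqrt\lambda\,(1-q^2)\,p-\sqrt m\,q. \tag{16}$$

The same holds with $p$ and $q$ exchanged. Adding the two inequalities, with $\sqrt\lambda\ge0.99$ and $\sqrt m\le0.1$, gives

$$p+q\le4\|Q\psi\|. \tag{17}$$

Since $GP$ is anti-Hermitian,

$$\dot m=2\,{\rm Re}\langle\chi|GP|\phi\rangle+2\,{\rm Re}\langle\chi|QGQ|\psi\rangle.$$

Only the component of $\phi$ in $S'$ enters the first term, and its norm is at most $pq$. In the second term, $\|Q\chi\|\le\|Q\psi\|+\|Q\phi\|\le\|Q\psi\|+p+q$. Equation (17) therefore gives

$$\dot m\le18\|G\|\,\|Q\psi\|^2.$$

**Case 2: no block has $p,q<1/2$.** Let $\rho_u$ and $\rho_v$ be the reduced states of $u$ and $v$ with the registers traced out. The pairs belonging to this case form a compact set that does not depend on the register sizes.

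The function $\|Q|uv\rangle\|^2={\rm Tr}[Q(\rho_u\otimes\rho_v)]$ has no zero on this set. At a zero, the product of the two supports would lie in $S$, hence in one block, giving $p=q=0$. So $\|Q|uv\rangle\|\ge c_0$ for some $c_0>0$.

Taking also $\delta\le c_0^2/16$, we have $\|Q\psi\|\ge c_0\sqrt\lambda-\sqrt m\ge c_0/2$. Thus

$$\dot m\le2\|H_{\rm cond}\|\le8\|H_{\rm cond}\|\,\|Q\psi\|^2/c_0^2.$$

There are finitely many blocks, so the two cases establish Eq. (15).

**The floor.** Because $\ker D=S$, we have $\gamma\|Q\psi\|^2\le-\dot N$. By Eq. (15), the quantity

$$\min\{m,\delta N\}+(c/\gamma)N$$

does not increase in time. Its sum over branches does not increase under local measurements either. Comparing the start and end of the protocol gives $\delta P_0\le(c/\gamma)(1-P_0)$, that is,

$$\varepsilon(T)\ge\frac{\gamma\delta}{c+\gamma\delta}. \tag{18}$$

This proves Result 1(b). ∎

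A floor remains for imperfect gates. A branch with $m\le\delta N$ has Bell-state fidelity at most $(1/\sqrt2+0.1)^2<2/3$. A conditional fidelity of at least 0.9 on our test input therefore requires $m>\delta N$ for 70% of the successful weight. Equation (18) then holds with $\delta$ replaced by $0.7\delta$.

## 5. Optimal gates in atom-cavity systems

This section proves Result 2. We first bound every protocol and then give pulses that approach the bound.

### 5.1 The basic idea

Let $\psi_n$ be the component of the state with $n$ cavity photons. Apply the decomposition (12) to $\psi_0$ alone, so that $\psi_0=\phi+\chi$ with weights $\lambda$ and $m$. Consider

$$\Phi=w^2\lambda+m+w\sum_{n\ge1}\|\psi_n\|^2=wN-w(1-w)\lambda+(1-w)m. \tag{19}$$

The weights express the fact that probability must pass through the cavity to move from the leading Schmidt term into the remainder.

We can also write $\Phi=wN+(1-w)\|\psi_0\|^2-(1-w^2)\lambda$. By Section 4.1, its sum over branches does not increase under local measurements or checks of the cavity.

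Between measurements, and omitting the local Hamiltonians, Eq. (3) gives

$$\dot\psi_0=-\sum_j\big(g\,\sigma_j^\dagger\psi_1+\tfrac12\Gamma\sigma_j^\dagger\sigma_j\psi_0\big),\qquad \dot N\le-\kappa\|\psi_1\|^2-\Gamma\sum_j\|\sigma_j\psi_0\|^2.$$

The vectors $\sigma_j\phi$ and $\sigma_j\chi$ are orthogonal. Define

$$x_j^2=\|\sigma_j(\chi-w\phi)\|^2=\|\sigma_j\chi\|^2+w^2\|\sigma_j\phi\|^2.$$

Inserting Eq. (13) into Eq. (19), we find

$$\begin{aligned}\dot\Phi&\le-w\kappa\|\psi_1\|^2-\Gamma(x_1^2+x_2^2)-2g(1-w)\sum_j{\rm Re}\langle\sigma_j(\chi-w\phi)|\psi_1\rangle\\ &\le-w\kappa\|\psi_1\|^2-\Gamma(x_1^2+x_2^2)+2g(1-w)\|\psi_1\|(x_1+x_2).\end{aligned} \tag{20}$$

Maximising over $x_1$ and $x_2$ gives

$$\dot\Phi\le\big[2g^2(1-w)^2/\Gamma-w\kappa\big]\|\psi_1\|^2=0,$$

because the $w$ of Eq. (4) solves $2C(1-w)^2=w$.

A product input has $\Phi=\eta$. A branch that ends with an empty cavity and contains a maximally entangled state of rank $d$ has $\lambda\le N/d$. For it, $\Phi\ge N[1-(1-\eta)/d]$. All other branches have $\Phi\geq0$, so

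$$P_0\le P^{(d)}. \tag{21}$$

CNOT and PHASE create such a state with $d=2$. SWAP creates one with $d=4$ when each data qubit starts maximally entangled with a spectator in its own node. This proves the upper bounds in Result 2.

Equation (20) also settles the case $\Gamma=0$. It holds for any $w={\rm e}^{-\vartheta}$ with $\vartheta>0$. Maximising over $\|\psi_1\|$ and using $x_j^2\le\Phi$ gives $\dot\Phi\le16(g^2/\kappa)\sinh^2(\vartheta/2)\,\Phi$. Since $2w^2/(1+w^2)\le{\rm e}^{-\vartheta}$, an exact PHASE gate obeys

$$\ln P_0\le-\vartheta+16(g^2T/\kappa)\sinh^2(\vartheta/2).$$

The choice $\vartheta=\kappa/8g^2T$ yields

$$\varepsilon(T)\ge\frac{\kappa}{16g^2T}\,(1-o(1)). \tag{22}$$

The $1/T$ failure rate of Zeno gates in this system can thus be improved by at most a constant factor.

### 5.2 Example: CNOT and PHASE gates

Drive the 0–2 transition of atom $j$ with ${\rm i}\Omega_j(t)(|2\rangle\langle0|-|0\rangle\langle2|)$. Starting from $|01\rangle$, only five states are reached. Let $c_1,e_1,e_2,c_2$ be the amplitudes of $|01\rangle,|21\rangle,|12\rangle,|10\rangle$ with an empty cavity. Let $e_0$ be the amplitude of $|11\rangle$ with one photon. Then, for $j=1,2$,

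$$\dot c_j=-\Omega_je_j,\qquad \dot e_j=\Omega_jc_j-ge_0-\tfrac12\Gamma e_j,\qquad \dot e_0=g(e_1+e_2)-\tfrac12\kappa e_0. \tag{23}$$

Following the method of Ref. [18], we prescribe the amplitudes and solve for the lasers. For small $\nu>0$, take

$$e_0={\rm e}^{\nu t},\qquad e_1=r_1e_0,\qquad e_2=-r_2e_0,\qquad c_1=\sqrt{1-a_1e_0^2},\qquad c_2=\sqrt{a_2}\,e_0,$$

with

$$r_2=\frac{g(1-w)}{\Gamma},\qquad r_1=r_2+\frac{\kappa/2+\nu}{g},$$

$$a_1=\frac{2gr_1+\Gamma r_1^2}{2\nu}+r_1^2,\qquad a_2=\frac{2gr_2-\Gamma r_2^2}{2\nu}-r_2^2.$$

The choice of $r_1$ satisfies the equation for $e_0$. The choice of $a_j$ ensures that

$$\tfrac{\rm d}{{\rm d}t}(c_j^2+e_j^2)=-2ge_0e_j-\Gamma e_j^2.$$

The remaining equations then hold with $\Omega_j=-\dot c_j/e_j$, that is,

$$\Omega_1=\frac{\nu a_1e_0}{r_1c_1},\qquad \Omega_2=\frac{\nu\sqrt{a_2}}{r_2}. \tag{24}$$

As $\nu\to0$, we have $r_1\to r_2/w$ and

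$$\frac{c_2^2}{1-c_1^2}=\frac{a_2}{a_1}\to\frac{g r_2(1+w)}{g r_2(1+w)/w^2}=\eta.$$

The amplitudes $e_0,e_1,e_2$ are $O(\sqrt\nu)$. The solution tends to $|01\rangle$ as $t\to-\infty$. The error from starting at a finite time is therefore arbitrarily small, and it cannot grow.

Stopping the pulse when $1-c_1^2=R$, for any $0<R<1$, realises

$$|01\rangle\to\sqrt{1-R}\,|01\rangle+\sqrt{\eta R}\,|10\rangle \tag{25}$$

to any accuracy. For large $C$, $\eta$ agrees to leading order with the adiabatic transfer limit of Ref. [9].

Choose $R=1/(1+\eta)$. Checks remove the excited components, and a local filter equalises the two remaining amplitudes at vanishing cost. This gives an exact Bell pair with probability approaching $2\eta/(1+\eta)$. One Bell pair, local operations and feed-forward implement CNOT deterministically [19], and PHASE is locally equivalent to CNOT. Hence $P^{(2)}$ is the supremum for both gates.

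Without feed-forward, the same pulse with $R\to1$ gives a transfer gate in the manner of Ref. [20]. Node $A$ sends an excitation if $x=1$. Node $B$ applies the sign $(-1)^y$ and returns it. Checks remove any amplitude that was not transferred, and a local filter attenuates $x=0$ by the same factor. This exact gate has $P_0\to\eta^2$.

### 5.3 Example: SWAP gate

For general $d$, apply the pulse $d-1$ times. After pulse number $n$, each node locally maps its half of the new $|10\rangle$ component to the atomic state $|1\rangle$ and the register state $|n\rangle$. These components are unaffected by later pulses.

Let $c$ be the amplitude finally left in $|01\rangle$, and let $t_n$ be the transferred amplitudes. They are Schmidt coefficients, and by Eq. (25) they obey $c^2+\sum_nt_n^2/\eta=1$ in the limit. Choosing them all equal gives $c^2=\eta/(d-1+\eta)$, so the success rate approaches $dc^2=P^{(d)}$.

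For $d=4$ the state is equivalent to two Bell pairs. These implement SWAP by two teleportations [21], which completes the proof of Result 2. ∎

The table evaluates Eq. (4) and compares it with the values reported in Ref. [1].

| $C$ | CNOT of Ref. [1] | CNOT without feed-forward, $\eta^2$ | Optimal CNOT, $P^{(2)}$ | Optimal SWAP, $P^{(4)}$ |
|---|---|---|---|---|
| 1 | – | 6.25% | 40.0% | 30.8% |
| 200 | 79% | 81.9% | 95.0% | 92.7% |
| 1000 | 89% | 91.4% | 97.8% | 96.7% |
| 10 000 | 96% | 97.2% | 99.3% | 98.9% |

In the bad-cavity limit $g=\kappa=\Gamma$, the optimal CNOT success rate is exactly $2/5$. For large $C$, the optimal failure probability is $1/\sqrt{2C}$ to leading order, compared with about $6/\sqrt C$ in Ref. [7].

The resources differ in these comparisons. Reference [1] uses no helper qubits, and Ref. [7] heralds with a third atom instead of photon detectors. Our optimum is also approached only by slow pulses.

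## 6. Conclusions

For open systems whose dark states stay dark, the product states in the decoherence-free subspace decide whether no-photon gates can be nearly deterministic. If the subspace is entangling, weak pulses and one helper qubit give an exact gate with failure probability $O(1/T)$. This order is optimal for purely dissipative coupling and for the cavity without spontaneous emission. If the subspace is not entangling, every protocol meets a floor. For two atoms in a cavity, Eq. (4) gives that floor at every cooperativity.

The results assume lossless registers and ideal local operations on them. They also count every emission as a failure. Schemes that tolerate emissions, for example by repeating entanglement attempts on helper qubits [22], are not limited by these floors.

Two questions remain open. Result 1 does not decide systems with a non-entangling $S$ and $\ker D\neq S$. For the cavity without feed-forward, we have only placed the optimal CNOT success rate between $\eta^2$ and $2\eta/(1+\eta)$.
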